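# Optimal Single-Orbit Descriptions of Sparse Affine-Invariant Codes

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $\mathcal C$ be an affine-invariant linear code over $\mathbb F_q$, with coordinates indexed by $\mathbb F_{q^n}$ and dimension at most $tn+1$. Its dual is known to be spanned by the affine orbit of one word whose weight is bounded in terms of $q$ and $t$. For prime $q$, Kaufman and Lovett gave a bound polynomial in $t$.

We determine the order of growth of this weight. For fixed $q$, the best bound valid for all $n$ is $\Theta(t\log t)$, and the best bound valid for all sufficiently large $n$ is $\Theta(t)$. When $q$ is prime and $n$ is a large prime, the setting first studied by Grigorescu, Kaufman and Sudan for $q=2$, we prove the bound $2t+2$. For binary codes this is exactly optimal. The same numbers of queries suffice for local testing. We also show that every sufficiently long extended binary BCH code of fixed designed distance is spanned by the affine orbit of one word of minimum weight.

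The proofs need no estimate for an individual character sum. They combine the geometry of power sums with a concentration inequality for sumsets.

## 1 Introduction

A linear code with many symmetries can sometimes be specified by one short parity check, the other checks being generated by its images under the symmetry group. In that case the dual code has the *single orbit property*. Kaufman and Sudan [15] showed that, for the affine group of a finite field, a generating check of weight $k$ gives a local test with $k$ queries. This paper asks how small $k$ can be in terms of the size of the code.

Consider affine-invariant codes of length $N=q^n$ with about $N^t$ codewords. Grigorescu, Kaufman and Sudan [10, Theorem 4] proved that $k$ can be bounded in terms of $t$ when $q=2$ and $n$ is prime. Kaufman and Lovett [14] removed the condition on $n$. For prime $q$ they obtained $k=\mathrm{poly}(t)$, for codes of dimension up to a small power of $N$. Ben-Sasson, Ron-Zewi and Sudan [2] then gave a bound depending only on $q$ and $t$ for every prime power $q$. In the other direction, binary BCH codes show that $k$ may have to be as large as $2t+2$.

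We close the gap between these upper and lower bounds. For every $q$ and $n$, with no restriction on the dimension, $k=O_q(t\log t)$ suffices, and short codes show that the logarithm is needed. Once $n$ is large in terms of $t$ and $q$, the logarithm disappears. For $q=2$ and large prime $n$, the BCH bound $2t+2$ is the exact answer.

The earlier approach shows that every non-constant codeword is nearly balanced, and then raises this estimate to a power large enough to pay for a sum over the code. We instead study the syndrome of a random low-weight word. Its coordinates are power sums, and we control their joint distribution through their Jacobian. From [10] we retain the idea of finding one check that is violated by every minimal enlargement of the code.

## 2 Definitions and main results

Throughout, $q=p^a$ with $p$ prime, $N=q^n$ and $K=\mathbb F_N$. A *word* is a function $c:K\to\mathbb F_q$, and its *weight* is the number of its non-zero values. We write $1_x$ for the indicator of $x\in K$ and $\langle c,f\rangle=\sum_x c(x)f(x)$. A *code* is an $\mathbb F_q$-linear space of words, and $\mathcal C^\perp$ is its dual. Logarithms are to base 2 unless indicated.

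### 2.1 Invariance and the single orbit property

**Definition 1 (Sparse affine-invariant code)** *The* affine orbit *of a word $c$ consists of the words $c(\alpha x+\beta)$ with $\alpha\in K^*$ and $\beta\in K$. A code is* affine-invariant *if it contains the affine orbit of each of its words. For an integer $t\ge1$, a code is* $t$-sparse *if its dimension is at most $tn+1$.*

In particular, a code with at most $N^t$ words is $t$-sparse.

**Definition 2 ($k$-single orbit code)** *A code has the* $k$-single orbit property *if it is spanned by the affine orbit of a word of weight at most $k$.*

### 2.2 Main results

Our first theorem covers all lengths and all dimensions.

**Theorem 3 (All lengths)** *For every $q$ there is a constant $A_q$ such that, for all $n\ge1$ and $t\ge2$, the dual of every $t$-sparse affine-invariant code has the $k$-single orbit property with $k\le A_q\,t\log t$. For every $t\ge q$ there is such a code, for some $n$, that requires $k\ge (t\log_q t)/q$.*

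For long codes the bound is linear.

**Theorem 4 (Long codes)** *For all $q=p^a$ and $t$ there is an $n_0$ such that, for all $n\ge n_0$, the dual of every $t$-sparse affine-invariant code has the $k$-single orbit property with $k=60a^2(t+1)$. For every large $n$, some such code requires $k\ge t+2$.*

For prime $n$ we obtain the exact binary bound.

**Theorem 5 (Prime extension degree)** *For every $t$ there is an $n_0$ such that the following holds. Let $q$ be prime, and let $n>n_0$ be prime or, more generally, have no prime factor at most $n_0$. Then the dual of every $t$-sparse affine-invariant code has the $(2t+2)$-single orbit property. For $q=2$, the number $2t+2$ cannot be lowered for any such $n$.*

For fixed $q$, the proofs give $n_0=(t+1)^{O(t)}$ in both theorems. We do not know whether $2t+2$ suffices for large $n$ with small prime factors. For those $n$, Theorem 4 determines the answer only up to a constant factor.

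### 2.3 Implications to property testing

A code is *$(k,\alpha)$-locally testable* if some randomized algorithm making $k$ queries always accepts codewords, and rejects a word at relative distance $\delta$ from the code with probability at least $\alpha\delta$.

**Theorem 6 ([15])** *If $\mathcal C^\perp$ has the $k$-single orbit property, then $\mathcal C$ is $(k,\Omega(1/k^2))$-locally testable.*

**Corollary 7** *Every $t$-sparse affine-invariant code, $t\ge2$, is $(k,\Omega(1/k^2))$-locally testable with $k=O_q(t\log t)$. One can take $k=O_q(t)$ under the hypotheses of Theorem 4, and $k=2t+2$ under those of Theorem 5.*

The lower bounds in our theorems come from the minimum distance of the dual. A tester with fewer queries than that distance only sees patterns that extend to codewords, so it can never reject. Hence these lower bounds also apply to the number of queries.

### 2.4 Implications to BCH codes

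Let $q=2$. As in [10], let $\mathrm{eBCH}(n,t)$ be the dual of the code of traces of polynomials over $K$ of degree at most $2t$. By the BCH bound, its minimum distance is at least $2t+2$.

Kaufman and Litsyn [13] showed that for large $n$ this code is spanned by the set of all its words of weight $2t+2$. For $t=2$, Grigorescu and Kaufman [9] and Mogilnykh and Solov'eva [16] found a single such word whose orbit spans it; see [3] for further discussion. We obtain a generator of minimum weight for every $t$, though not an explicit one.

**Corollary 8** *For every $t$ and all sufficiently large $n$, prime or not, $\mathrm{eBCH}(n,t)$ is spanned by the affine orbit of one word of weight $2t+2$.*

## 3 Overview of techniques

The proofs have three ingredients.

1. A word generates the dual if certain of its power sums vanish and certain others do not.
2. For all $n$, Bézout's theorem shows that words of weight $O(t\log t)$ realize a fraction $2^{-O(t\log t)}$ of all syndromes. A sumset inequality then reaches every syndrome.
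3. For large $n$, we cut the digits of the exponents into windows, so that the power sums become polynomials of low degree in many variables. If their Jacobian has large rank, syndromes are well spread. A generator then arises as the difference of two random words with the same syndrome.

We now set up notation and state the main lemmas.

Put $\nu=an$. Write $d\in\{0,\dots,N-1\}$ as $\sum_j d_jp^j$ in base $p$, regard the positions $j$ as elements of $\mathbb Z_\nu$, and let $\mathrm{Supp}(d)=\{j:d_j\ne0\}$. Let $\mathrm{rot}$ shift the digits cyclically, so that $x^{\mathrm{rot}(d)}=(x^d)^p$ on $K$. An *orbit* of exponents is an orbit of $\mathrm{rot}^a$. We call $e$ a *shadow* of $d$ if $e_j\le d_j$ for all $j$. A *degree set* is a non-empty union of orbits that is closed under taking shadows.

For a union of orbits $D$, let $\mathcal C(D)$ consist of the words that are $K$-linear combinations of the $x^d$ with $d\in D$. Put $\hat c(d)=\sum_x c(x)x^d$, with $0^0=1$. The following is standard.

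**Fact 9 ([12]; see also [15, 1])** *The code $\mathcal C(D)$ has dimension $|D|$, and $c\in\mathcal C(D)^\perp$ if and only if $\hat c$ vanishes on $D$. The non-zero affine-invariant codes are exactly the codes $\mathcal C(D)$ with $D$ a degree set.*

The dual of the zero code is generated by $1_0$, so we ignore that code. Let $D$ be a degree set and $D^*=D\setminus\{0\}$. We use the following terms.

- The *syndrome* of $c$ is $\sigma_D(c)=(\hat c(d))_{d\in D^*}$. The set $V_D$ of all syndromes has size $q^{|D^*|}$.
- The closure of $D$ under $\mathrm{rot}$ is $\bar D$. It is a degree set for the alphabet $\mathbb F_p$, and $|\bar D^*|\le a|D^*|$.
- The *border* of $D$, as in [1], consists of the $e\notin D$ all of whose proper shadows lie in $D$. Adding any border orbits to $D$ gives another degree set.

**Lemma 10** *The border of a degree set $D$ consists of at most $a|D|$ orbits. If $\hat c$ vanishes on $D$ but on none of these orbits, then the affine orbit of $c$ spans $\mathcal C(D)^\perp$.*

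Fix a basis $\beta_1=1,\beta_2,\dots,\beta_a$ of $\mathbb F_q$ over $\mathbb F_p$. Our random words are
$$\mathbf c_m=\sum_{l=1}^a\beta_l\sum_{i=1}^m 1_{x_{l,i}},$$
with the $x_{l,i}$ independent and uniform in $K$. Such a word has weight at most $am$, and $\hat{\mathbf c}_m(0)$ does not depend on the $x_{l,i}$. With $\psi(z)=\exp(2\pi i\,\mathrm{Tr}_{\mathbb F_q/\mathbb F_p}(z)/p)$, put
$$\Lambda_m(f)=\big|\mathbb E\,\psi(\langle\mathbf c_m,f\rangle)\big|^2 .$$

Theorem 3 rests on the next two lemmas.

**Lemma 11 (Moment bound)** *Let $D$ be a degree set such that at most $m$ elements of $\bar D$ are prime to $p$. Then $\sum_{f\in\mathcal C(D)}\Lambda_m(f+g)\le q^{m+1}$ for every word $g$.*

**Lemma 12 (Sumsets)** *If $A\subseteq\mathbb F_q^r$ has density at least $1/Z$, then every vector is within Hamming distance $4\log Z+2$ of $A+A+A+A$.*

Bounding moments by Bézout's theorem is a familiar method for sparse polynomials; see [6]. Here we apply it to *all* rotations of the exponents that are prime to $p$. Most of the resulting equations are redundant over $K$, but they are independent over its algebraic closure. Lemma 12 adapts Talagrand's induction for control by several points [18, Section 3.1]. Green and Tao [8, Section 3] prove related statements about sumsets and Hamming balls.

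Theorems 4 and 5 use the following lemma instead.

**Lemma 13 (Collisions)** *Let $D$ be a degree set, and let $2\gamma a|D|<1$. Suppose that for each border orbit $O$ there is an event $G_O$, determined by the points defining $\mathbf c_M$, such that $\Pr[G_O]\ge1-\gamma$ and*
$$\Pr[G_O\text{ and }\sigma_{D\cup O}(\mathbf c_M)=z]\le\gamma/|V_D|\qquad\text{for all }z.$$
*Then $\mathcal C(D)^\perp$ has the $2aM$-single orbit property.*

## 4 Degree sets and generators

**Proof of Lemma 10:** Each border orbit has an element with a non-zero digit in some position $0\le j<a$. That element is $d+p^j$ for some $d\in D$, which gives the count.

The words orthogonal to the affine orbit of $c$ form an affine-invariant code containing $\mathcal C(D)$. This code is $\mathcal C(D')$ for a degree set $D'\supseteq D$, and $\hat c$ vanishes on $D'$. If $D'\ne D$, the smallest element of $D'\setminus D$ lies in the border. Then $\hat c$ vanishes on its orbit, a contradiction. ∎

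**Proof of Lemma 13:** Draw $c$ distributed as $\mathbf c_M$. Then draw $c'$ independently from the same distribution, conditioned on $\sigma_D(c')=\sigma_D(c)$. The word $c-c'$ lies in $\mathcal C(D)^\perp$ and has weight at most $2aM$.

Fix $O$. Since $c'$ is also distributed as $\mathbf c_M$, it fails $G_O$ with probability at most $\gamma$. The probability that $c'$ satisfies $G_O$ and $\sigma_{D\cup O}(c')=\sigma_{D\cup O}(c)$ is at most
$$\sum_y\Pr[\sigma_D(c)=y]\cdot\frac{\gamma/|V_D|}{\Pr[\sigma_D(c)=y]}\le\gamma,$$
where $y$ ranges over syndromes of positive probability. So the power sums of $c-c'$ vanish on $O$ with probability at most $2\gamma$. A union bound and Lemma 10 finish the proof. ∎

A *gap* of $D$ is a non-zero difference $j-j'\in\mathbb Z_\nu$ of two positions in the support of one element of $D$.

**Lemma 14** *Let $D$ be a degree set with $|D^*|\le\tau n$, where $\tau\ge1$. Put $w=2\log\tau+3$, so that $w\le3\tau$. Then:*

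1. *every element of $\bar D$ has at most $w$ non-zero digits;*
2. *at most $\tau w$ elements of $\bar D$ are prime to $p$;*
3. *every orbit in $D^*$ has size $n/g$ for an integer $g\le w$;*
4. *$D$ has at most $2\tau$ gaps.*

**Proof:** Let $w_0$ be the largest support size in $\bar D$. Let $m$ count the elements of $\bar D$ whose support contains position $0$; these are the elements prime to $p$. All positions have the same count, so $m\nu\le w_0|\bar D^*|\le w_0\tau\nu$.

If $w_0\ge1$, some element with support of size $w_0$ is counted by $m$, and so are at least $2^{w_0-1}$ of its shadows. Thus $2^{w_0-1}\le\tau w_0\le\tau2^{(w_0+1)/2}$. This proves (1) and (2).

The stabilizer of $d\ne0$ in the group generated by $\mathrm{rot}^a$ acts freely on $\mathrm{Supp}(d)$, which gives (3).

For a gap $b$ and any $j\in\mathbb Z_\nu$, the exponent with digit $1$ in positions $j$ and $j+b$ and zeros elsewhere lies in $\bar D^*$. Each such exponent arises from two pairs $(j,b)$. This gives (4). ∎

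## 5 Moments and sumsets

We use a standard consequence of the Bézout inequality [11, 4]. If polynomials of positive degrees $d_1,\dots,d_m$ define a variety of dimension at most $j$ over $\overline K$, then that variety has at most $d_1\cdots d_mN^j$ points over $K$.

**Proof of Lemma 11:** Let $c,c'$ be independent copies of $\mathbf c_m$. For any code $\mathcal C$, orthogonality of characters gives
$$\sum_{f\in\mathcal C}\Lambda_m(f+g)=|\mathcal C|\cdot\mathbb E\Big[\psi(\langle c-c',g\rangle)\,\mathbf 1[c-c'\in\mathcal C^\perp]\Big].\tag{1}$$
So it suffices to treat $g=0$.

First let $q=p$. Let $P$ be the set of elements of $D$ prime to $p$. Since $\Lambda_m(f)$ is non-increasing in $m$, we may assume $m=|P|$. The case $m=0$ is immediate, so let $m\ge1$.

The set $D^*$ consists of the integers $p^jd<N$ with $d\in P$ and $j\ge0$. If $d$ contributes $r_d$ of them, then $p^{r_d}d<pN$. Therefore
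$$p^{|D^*|}\prod_{d\in P}d\le(pN)^m.\tag{2}$$
By (1), the sum to be bounded equals $p^{|D|}T/N^{2m}$, where $T$ is the number of solutions in $K^{2m}$ of
$$x_1^d+\dots+x_m^d=x_{m+1}^d+\dots+x_{2m}^d\qquad(d\in P).$$

We claim that these equations define a variety of dimension at most $m$. Near a solution where the Jacobian has rank $m$, the dimension is $m$. At a point where the rank is smaller, all the $x_i$ are roots of a polynomial $\sum_{d\in P}\lambda_d\,d\,X^{d-1}$ with $\lambda\neq0$. That polynomial is non-zero, because $p\nmid d$. So each $[\lambda]\in\mathbb P^{m-1}$ allows only finitely many points, and the locus of smaller rank has dimension at most $m-1$. This proves the claim.

Hence $T\le N^m\prod_{d\in P}d$, and (2) bounds the sum by $p^{m+1}$.

For general $q$, the map $f\mapsto(\mathrm{Tr}_{\mathbb F_q/\mathbb F_p}(\beta_lf))_{l\le a}$ embeds $\mathcal C(D)$ in the $a$-th power of the $\mathbb F_p$-code with degree set $\bar D$. The quantity $\Lambda_m(f)$ is the product of the corresponding quantities for the $a$ components. The sum is therefore at most $(p^{m+1})^a$. ∎

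**Proof of Lemma 12:** We show by induction on $r$ that non-empty sets $A,B\subseteq\mathbb F_q^r$, of densities $\mu(A)$ and $\mu(B)$, satisfy
$$\mathbb E_v\,2^{\mathrm{dist}(v,A+B)}\le\frac1{\mu(A)\mu(B)}.\tag{3}$$
This is trivial for $r=0$. For $r\ge1$, let $A_z,B_z\subseteq\mathbb F_q^{r-1}$ be the slices with last coordinate $z$. After translating $A$ and $B$, we may assume that $A_0$ and $B_0$ are the largest slices. Put
$$g_z=\max\Big\{\frac{\mu(A_z)}{\mu(A_0)},\ \frac{\mu(B_z)}{\mu(B_0)},\ \frac12\Big\},\qquad\bar g=\mathbb E_z\,g_z.$$
The distance from $(v',z)$ to $A+B$ is at most each of
$$\mathrm{dist}(v',A_z+B_0),\qquad\mathrm{dist}(v',A_0+B_z),\qquad1+\mathrm{dist}(v',A_0+B_0).$$
By induction, the expectation in (3) conditioned on $z$ is at most $1/(g_z\mu(A_0)\mu(B_0))$. On $[1/2,1]$ we have $1/g\le3-2g\le1/g^2$. Thus
$$\mathbb E_z\frac1{g_z}\le3-2\bar g\le\frac1{\bar g^2}\le\frac{\mu(A_0)\mu(B_0)}{\mu(A)\mu(B)},$$
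which proves (3).

Now take $B=A$. By Markov's inequality, more than half of all vectors are within distance $2\log Z+1$ of $A+A$. Every vector is a sum of two such vectors. ∎

## 6 Power sums in long codes

In this section $q=p$, so $\nu=n$. Fix positive integers $\tau$ and $M$, a real number $0<\epsilon<1/4$, and a degree set $D$ with $|D^*|\le\tau n$. We assume that $n$ is large in terms of $\tau$, $M$ and $\epsilon$.

### 6.1 Cutting the digits into windows

There are at most $2\tau$ gaps. By Dirichlet's simultaneous approximation theorem, there is an integer
$$1\le s\le s_0:=\lceil1/\epsilon\rceil^{2\tau}$$
such that $sb$ is within $\epsilon n$ of a multiple of $n$ for every gap $b$. Define the *phase* of a position $j$ by $\varphi(j)=sj\bmod n\in\{0,\dots,n-1\}$.

The *cuts* are the $s$ positions of phase less than $s$, namely $\lceil in/s\rceil$ for $0\le i<s$. Each cut begins a *window*, which runs up to the next cut and contains more than $n/s-1$ positions. A position $j$ in the window of the cut $\kappa$ satisfies $j-\kappa=\lfloor\varphi(j)/s\rfloor$.

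Write $d=\sum_\kappa d[\kappa]p^\kappa$, where $d[\kappa]$ is the integer formed by the digits of $d$ in the window of $\kappa$. Take one variable $X_\kappa$ for each cut and put
$$\mu_d=\prod_\kappa X_\kappa^{d[\kappa]}.$$
The substitution $X_\kappa=x^{p^\kappa}$ turns $\mu_d$ into $x^d$. Also, $\partial\mu_d/\partial X_\kappa\ne0$ exactly when $\kappa\in\mathrm{Supp}(d)$.

For $d\in D^*$, the phases of $\mathrm{Supp}(d)$ are pairwise within $\epsilon n$ modulo $n$. So there is a unique one among them, $\ell(d)$, such that they all lie in $\ell(d)+[0,\epsilon n]$ modulo $n$. Put $h=\gcd(s,n)$. For $v\in\{0,h,\dots,s-h\}$ define
$$B_v=\varphi^{-1}(v),\qquad D_v=\{d\in D^*:\ell(d)=v\},\qquad D^\flat=\bigcup_vD_v.$$
The sets $B_v$ partition the cuts into $s/h$ classes of size $h$. We record three properties.

- **(W1)** Applying $\mathrm{rot}$ adds $s$ to $\ell(d)$ modulo $n$. Hence each orbit $O\subseteq D^*$ has exactly $h|O|/n$ elements in each $D_v$, and $|D^\flat|=s|D^*|/n$.
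- **(W2)** Rotation by $n/h$ positions preserves phases. It therefore permutes the windows, preserves $D_v$, and permutes $B_v$ in a single cycle.
- **(W3)** If $d\in D_v$, then $\mathrm{Supp}(d)$ meets $B_v$, and all its phases lie in $[v,v+\epsilon n]\subset[0,n)$. In particular $d[\kappa]<p^{\epsilon n/s+2}$ for every cut $\kappa$.

Let $y_i=(y_{i,\kappa})_\kappa$, for $i\ge1$, be tuples of independent indeterminates. Let $J$ be the Jacobian matrix of the polynomials
$$P_d=\mu_d(y_1)+\dots+\mu_d(y_M)\qquad(d\in D^\flat).$$
Its rows are indexed by pairs $(i,\kappa)$ and its columns by $D^\flat$.

**Lemma 15** *Suppose that $J$ has rank at least $R$. Call a syndrome* heavy *if $\sigma_D(\mathbf c_M)$ takes that value with probability greater than $N^{-(1-3\epsilon)R/s}$. Then $\sigma_D(\mathbf c_M)$ is heavy with probability at most $N^{-\epsilon/s}$.*

**Proof:** Increasing $R$ only enlarges the set of heavy syndromes, so assume that $R$ is the rank. Then $R\le\tau s$. Choose $R$ independent columns. The corresponding $P_d$ are algebraically independent over $K$, since this direction of the Jacobian criterion holds in every characteristic.

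Put $Q=\lceil p^{(1-3\epsilon)n/s}\rceil$. There are fewer than $Q^R$ heavy syndromes. So some non-zero polynomial $\Phi$ over $K$ in the $R$ chosen coordinates, with all individual degrees less than $Q$, vanishes on all of them.

The polynomial $\Phi((P_d)_d)$ is non-zero. By (W3), its individual degrees are less than
$$\Delta=2\tau s\,p^{(1-2\epsilon)n/s+2}.$$
For large $n$ we have $\Delta\le p^{n/s-1}$. Hence the substitution $y_{i,\kappa}=x_i^{p^\kappa}$ sends distinct monomials to distinct monomials. It produces a non-zero polynomial in $x_1,\dots,x_M$ with individual degrees less than $2\Delta Np^{1-n/s}$. This polynomial vanishes whenever $1_{x_1}+\dots+1_{x_M}$ has a heavy syndrome. By the Schwartz–Zippel lemma, that happens with probability at most
$$2M\Delta p^{1-n/s}=4M\tau s\,p^{3-2\epsilon n/s}\le N^{-\epsilon/s}.\qquad∎$$

### 6.2 The rank of the Jacobian

By (W3), $J$ is block triangular. Its diagonal block for $v$ has rows $(i,b)$ with $b\in B_v$, and columns $D_v$. The next lemma is needed for Theorem 4 but not for Theorem 5.

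**Lemma 16** *If $M\ge30\tau$, then $J$ has rank at least $|D^\flat|-s/(2M)$.*

The proof studies polynomials that are singular at generic points, as in Terracini's approach to secant varieties. Differentiation with respect to the points is used in that theory (see [5]). Initial terms at a generic point are used in the theory of order sequences [17].

**Proof:** It suffices to show that each diagonal block has a kernel of dimension less than $h/(2M)$. Fix $v$, and write $B=B_v$, $\partial_b=\partial/\partial X_b$ and $\nabla=(\partial_b)_{b\in B}$. Let $\Omega$ be the field generated over $\mathbb F_p$ by all the $y_{i,\kappa}$. Let $W\subseteq\Omega[X]$ be the span of the $\mu_d$ with $d\in D_v$.

Call a polynomial *inert* if its gradient $\nabla$ is zero. Equivalently, in each of its monomials every $X_b$ with $b\in B$ has exponent divisible by $p$. The inert polynomials form a translation-invariant space $\mathcal I$, and $W\cap\mathcal I=0$. We have $X_b\partial_bW\subseteq W$. Since $D$ is closed under shadows, we also have $\partial_bW\subseteq W+\mathcal I$.

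Define
$$U_m=\{f\in W:\nabla f(y_1)=\dots=\nabla f(y_m)=0\},\qquad u_m=\dim U_m,\qquad r_m=u_m-u_{m+1}.$$
The kernel of the block is $U_M$. The number $r_m$ is the rank of $f\mapsto\nabla f(y_i)$ on $U_m$, for any $i>m$. Hence $r_m$ is non-increasing.

The space $U_m$ has a basis whose coefficients involve only $y_1,\dots,y_m$. The gradient of a basis element is non-zero at $y_{m+1}$, so $r_m>0$ whenever $u_m>0$. Our main task is to prove that
$$\big(\lfloor h/r_m\rfloor-2\big)\,u_m\le m\,r_{m-1}\qquad\text{if }m\ge1\text{ and }u_m>0.\tag{4}$$
Fix such an $m$, and put $y=y_{m+1}$ and $\xi=X-y$. We bound, from above and from below, the dimension modulo $\mathcal I$ of
$$Y=\mathrm{Span}\{\xi_b\,\partial_bf:\ b\in B,\ f\in U_m\}.$$

*Step 1: the dimension is at most $u_m+mr_{m-1}$.* For $j\le m$, define $U^{(j)}$ like $U_m$, but omit the condition at $y_j$. It contains $U_m$ with codimension $r_{m-1}$. So $U^+=\sum_jU^{(j)}$ has dimension at most $u_m+mr_{m-1}$.

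Fix $f\in U_m$ and $b\in B$. Let $f_j$ be obtained by differentiating the coefficients of $f$ with respect to $y_{j,b}$. Differentiating the identities $\nabla f(y_i)=0$ gives
$$\nabla f_j(y_i)=0\quad(i\le m,\ i\ne j),\qquad\nabla f_j(y_j)=-\nabla\partial_bf(y_j).$$
In particular $f_j\in U^{(j)}$. These identities, together with $\partial_bf(y_i)=0$, show that
$$\xi_b\,\partial_bf+\sum_{j\le m}(y_{j,b}-y_b)f_j$$
has zero gradient at $y_1,\dots,y_m$. This polynomial lies in $W+\mathcal I$, and hence in $U_m+\mathcal I$. Thus $Y\subseteq U^++\mathcal I$.

*Step 2: disjoint bases.* The linear forms $f\mapsto\partial_bf(y)$ on $U_m$ define a matroid of rank $r_m$ on $B$. Apply the rotation in (W2) simultaneously to the indices of $X$ and of all the $y_i$. This preserves $U_m$, so the matroid is invariant under a transitive group.

For $S\subseteq B$, every basis has at least $r_m-\mathrm{rank}(S)$ elements outside $S$. Averaging over the images of one basis gives
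$$r_m|B\setminus S|/h\ge r_m-\mathrm{rank}(S).$$
Edmonds' theorem [7] says that a matroid of rank $r$ on $B$ has $z$ disjoint bases if $|B\setminus S|\ge z(r-\mathrm{rank}(S))$ for all $S$. We therefore have disjoint bases $I_1,\dots,I_z$ with $z=\lfloor h/r_m\rfloor$.

Let $I$ be any basis. On $U_m$, each form $\partial_bf(y)$ is a combination of the forms $\partial_gf(y)$ with $g\in I$. Using a basis of $U_m$ that does not involve $y$, we may read these relations as identities of rational functions in $y$. Replacing $y$ by $X$ and expanding at $y$ gives
$$\partial_bf=\sum_{g\in I}A_{bg}\,\partial_gf\qquad(f\in U_m),\tag{5}$$
with power series $A_{bg}\in\Omega[[\xi]]$ independent of $f$.

*Step 3: the dimension is at least $(z-1)u_m$.* Choose a monomial order in $\xi$ with $\xi_g\prec\xi_b$ for all $g\in I_1$ and $b\in B\setminus I_1$. Regard $\nabla f$ as a polynomial in $\xi$ with coefficients in $\Omega^B$.

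For a monomial $\xi^\alpha$, consider the $f\in U_m$ whose gradient has no monomial smaller than $\xi^\alpha$. Let $L_\alpha\subseteq\Omega^B$ be the space of coefficients of $\xi^\alpha$ in these gradients. Since $\nabla$ is injective on $U_m$, we have $\sum_\alpha\dim L_\alpha=u_m$.

By (5), a vector in $L_\alpha$ that vanishes on a basis of the matroid is zero. So each $I_j$ contains at least $\dim L_\alpha$ coordinates that are not identically zero on $L_\alpha$. Consequently there are at least $(z-1)u_m$ pairs $(\alpha,b)$ such that $b\in B\setminus I_1$ and coordinate $b$ is not identically zero on $L_\alpha$. For each such pair, choose $f\in U_m$ such that $\nabla f$ has no monomial smaller than $\xi^\alpha$ and $\xi^\alpha$ occurs in $\partial_bf$.

We claim that $p\mid\alpha_{b'}$ for every $b'\in B\setminus I_1$. Otherwise $\xi^\alpha/\xi_{b'}$ occurs in $\partial_{b'}\partial_bf$. But (5) gives
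$$\partial_b\partial_{b'}f=\sum_{g\in I_1}\big((\partial_bA_{b'g})\,\partial_gf+A_{b'g}\,\partial_g\partial_bf\big).$$
Every monomial of the first term is at least $\xi^\alpha$. Every monomial of the second term becomes at least $\xi^\alpha$ after multiplication by $\xi_g$. Since $\xi_g\prec\xi_{b'}$, neither term contains $\xi^\alpha/\xi_{b'}$. This contradiction proves the claim.

The smallest monomial of $\xi_b\partial_bf$ is $\xi_b\xi^\alpha$. By the claim, $b$ is the only index in $B\setminus I_1$ whose exponent in this monomial is prime to $p$. So distinct pairs give distinct smallest monomials, and the chosen polynomials $\xi_b\partial_bf$ are linearly independent. None of their monomials in $\xi$ is inert, so they remain independent modulo $\mathcal I$. Together with Step 1, this proves (4).

*Step 4: solving the recurrence.* Put $\theta_m=u_m/h$ and $\rho_m=r_m/h$. By (W1), $\theta_0\le\tau$, and so $\rho_m\le\tau/(m+1)$. Suppose that $\theta_M\ge1/(2M)$.

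For $6\tau\le m\le M$ we have $\rho_m\le1/6$, and hence $\lfloor1/\rho_m\rfloor-2\ge1/(2\rho_m)$. So (4) gives $\theta_m\le2M\rho_{m-1}^2$. With $\eta=1/\sqrt{2M}\le\sqrt{\theta_m}$, it follows that
$$\theta_{m-1}=\theta_m+\rho_{m-1}\ge\theta_m+\eta\sqrt{\theta_m}\ge\big(\sqrt{\theta_m}+\eta/3\big)^2.$$
Taking square roots and summing over $m$ yields $\sqrt\tau\ge(M-6\tau)/(3\sqrt{2M})$. This is false for $M\ge30\tau$. Therefore $u_M<h/(2M)$. ∎

## 7 Proofs of main theorems

In this section $\mathcal C=\mathcal C(D)$, where $D$ is a degree set with $|D^*|\le tn$.

### 7.1 Analysis for all lengths

**Proof of Theorem 3:** Put
$$\tau=(2a+1)(t+1),\qquad w=2\log\tau+3,\qquad m=\lceil\tau w\rceil.$$
Let $E$ be the set of border orbits. For $S\subseteq E$, let $\|S\|=\sum_{O\in S}|O|$, and call $S$ *small* if $\|S\|\le2|E|+n$. By Lemma 10, adding the orbits of a small set to $D$ gives a degree set with at most $\tau n$ non-zero elements. By Lemma 14, Lemma 11 applies to all these degree sets with the same $m$.

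For each $O\in E$, choose $f_O$ independently and uniformly from $\mathcal C(O)\setminus\{0\}$. Define
$$\mathcal C'=\mathcal C\oplus\bigoplus_{O\in E}\mathbb F_q\,f_O,\qquad Z=\sum_{f\in\mathcal C'}\Lambda_m(f).$$
We first show that $Z$ can be made small. Grouping the words of $\mathcal C'$ according to which $f_O$ occur in them gives
$$\mathbb EZ=\sum_{S\subseteq E}(q-1)^{|S|}Z_S,\qquad Z_S=\mathbb E\sum_{f\in\mathcal C}\Lambda_m\Big(f+\sum_{O\in S}f_O\Big).$$
Let $T\subseteq S$ be small, and condition on the $f_O$ with $O\in S\setminus T$. Lemma 11, applied to $D$ enlarged by $T$, gives
$$Z_S\le\frac{q^{m+1}}{\prod_{O\in T}(q^{|O|}-1)}.$$

If $S$ is not small, take a maximal small $T\subseteq S$. Then $\|T\|>2|E|$, so the denominator is at least $q^{\|T\|-|T|}\ge q^{|E|}$. Since $\sum_S(q-1)^{|S|}=q^{|E|}$, these sets $S$ contribute at most $q^{m+1}$ in total.

If $S$ is small, take $T=S$. These sets contribute at most
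$$q^{m+1}\prod_{O\in E}\Big(1+\frac{q-1}{q^{|O|}-1}\Big)\le q^{m+1}e^{qw}.$$
Indeed, there are at most $q^l-1$ non-zero orbits of size $l$, and by Lemma 14(3) at most $w$ sizes occur in $E$. We may therefore fix the $f_O$ so that $Z\le2e^{qw}q^{m+1}$.

Each word $c$ defines a linear functional $f\mapsto\langle c,f\rangle$ on $\mathcal C'$. By (1), two independent copies of $\mathbf c_m$ define the same functional with probability $Z/|\mathcal C'|$. So the set $A$ of functionals defined by the possible values of $\mathbf c_m$ has density at least $1/Z$.

The functionals defined by the words $1_x$ span the space of all functionals. Choose a basis among them, and apply Lemma 12 in the resulting coordinates. It shows that every functional on $\mathcal C'$ is defined by a word of weight at most
$$4am+4\log Z+2=O_q(t\log t).$$

Take the functional that vanishes on $\mathcal C$ and equals $1$ on every $f_O$. The resulting word $c$ lies in $\mathcal C^\perp$ and in none of the codes $\mathcal C(O)^\perp$. By Lemma 10, its affine orbit spans $\mathcal C^\perp$.

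For the lower bound, let $t\ge q$, and let $n\geq 1$ be the largest integer with $q^n\le tn+2$. The words with coordinate sum zero form a $t$-sparse affine-invariant code. Its dual consists of the constant words, so $k\ge N$. Maximality of $n$ gives $qN>t(n+1)$, and hence $n+1>\log_qt$. Thus $N>(t\log_qt)/q$. ∎

### 7.2 Analysis for long codes

**Proof of Theorem 4:** Put $\tau=t+1$, $M=30a\tau$ and $\epsilon=1/(12\tau M)$. Fix a border orbit $O$, and let $F=\overline{D\cup O}$. This is a degree set for the alphabet $\mathbb F_p$, with $|F^*|\le\tau\nu$. We apply Section 6 to $F$, with $\nu$ in place of $n$. Let $V$ be the space of syndromes on $F^*$ of $\mathbb F_p$-valued words, so that $|V|=N^{|F^*|/\nu}$.

By Lemma 16 and (W1), we may use Lemma 15 with $R=s|F^*|/\nu-s/(2M)$. Then
$$(1-3\epsilon)R/s\ge|F^*|/\nu-1/M.$$
So every syndrome that is not heavy has probability at most $N^{1/M}/|V|$.

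Write $\mathbf c_M=\sum_l\beta_lc_l$, where $c_l=\sum_i1_{x_{l,i}}$. Let $G_O$ be the event that none of the $c_l$ has a heavy syndrome. Put $\gamma=aN^{-\epsilon/s_0}$, which does not depend on $O$. Then $\Pr[G_O]\ge1-\gamma$.

The syndromes of $c_1,\dots,c_a$ determine $\sigma_{D\cup O}(\mathbf c_M)$ through an $\mathbb F_p$-linear map $V^a\to V_{D\cup O}$. This map is onto, because every word is a combination of $a$ words over $\mathbb F_p$ with coefficients $\beta_l$. Its fibres therefore have size $|V|^a/|V_{D\cup O}|$. By Lemma 14(3), $|V_{D\cup O}|\ge|V_D|\,N^{1/(3\tau)}$. Hence, for every $z$,
$$\Pr[G_O\text{ and }\sigma_{D\cup O}(\mathbf c_M)=z]\le\frac{N^{a/M}}{|V_{D\cup O}|}\le\frac{N^{1/(30\tau)-1/(3\tau)}}{|V_D|}\le\frac\gamma{|V_D|}.$$
As $|D|\le tn+1$, we have $2\gamma a|D|<1$ for large $n$. Lemma 13 now gives $k=2aM=60a^2(t+1)$.

For the lower bound, let $D$ be the union of the orbits of $0,1,\dots,t$. Then $\mathcal C(D)$ is $t$-sparse and affine-invariant, and its dual is non-zero for large $n$. Every word $c$ of the dual satisfies $\hat c(0)=\dots=\hat c(t)=0$. By the Vandermonde determinant, every non-zero such word has weight at least $t+2$. ∎

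### 7.3 Analysis for prime extension degree and BCH codes

Theorem 5 and Corollary 8 both follow from one statement.

**Proposition 17** *For every $t$ there is an $n_1$ such that the following holds. Suppose that $q$ is prime, that $n>n_1$, and that every gap of $D$ has order greater than $n_1$ in $\mathbb Z_n$. Then $\mathcal C(D)^\perp$ has the $(2t+2)$-single orbit property.*

**Proof:** Put $\tau=M=t+1$, $w=3\tau$, $\epsilon=1/(6\tau w^2)$ and $t_0=|D^*|/n\le t$. Take $n_1\ge s_0$ sufficiently large. Fix a border orbit $O$, and apply Section 6 to $D\cup O$.

Order the cuts by increasing phase, breaking ties arbitrarily. Assign each $d\in(D\cup O)^\flat$ to the first cut in its support. By (W3), this cut lies in $B_{\ell(d)}$.

We have $sb\ne0$ in $\mathbb Z_n$ for every gap $b$ of $D$. So an element of $D$ has no two support positions with the same phase, and its assignment does not depend on how ties were broken. By (W1) and (W2), each cut receives exactly $t_0$ elements of $D$.

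By (W1) and Lemma 14(3), at least $s/w$ elements of $O$ are assigned. A given position belongs to the supports of at most $w$ elements of $O$. So at least $s/w^2$ cuts receive an element of $O$. Keep one such element for each of these cuts, and keep all the assigned elements of $D$.

The kept columns of $J$ form a block triangular matrix, with one diagonal block for each cut $\kappa$. This block has $t+1$ rows and at most $t+1$ columns. Its columns are the monomials $\partial\mu_d/\partial X_\kappa$, evaluated at $y_1,\dots,y_{t+1}$. These monomials are distinct and have non-zero coefficients. The terms in the expansion of any maximal minor are therefore distinct monomials, and the block has full column rank.

Thus $J$ has rank at least $R=s(t_0+1/w^2)$, and
$$(1-3\epsilon)R/s\ge t_0+\frac1{2w^2}.$$
Let $G_O$ be the event that $\sigma_{D\cup O}(\mathbf c_M)$ is not heavy, and put $\gamma=N^{-\epsilon/s_0}$. Lemma 15 gives $\Pr[G_O]\ge1-\gamma$. Since $|V_D|=N^{t_0}$, a syndrome that is not heavy has probability at most $N^{-1/(2w^2)}/|V_D|\le\gamma/|V_D|$. For large $n$ we have $2\gamma|D|<1$, so Lemma 13 applies and gives $k=2M=2t+2$. ∎

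**Proof of Theorem 5:** Take $n_0\ge n_1$. Every non-zero element of $\mathbb Z_n$ has order at least the smallest prime factor of $n$, so Proposition 17 applies.

For $q=2$, the code $\mathrm{eBCH}(n,t)^\perp$ has as its degree set the union of the orbits of $0,1,3,\dots,2t-1$. It is therefore $t$-sparse. For large $n$ its dual is non-zero and has minimum distance at least $2t+2$. ∎

**Proof of Corollary 8:** Every gap of the degree set just described has the form $\pm b$ with $1\le b\le\log(2t)$. Its order in $\mathbb Z_n$ is at least $n/\log(2t)$. So Proposition 17 applies for all large $n$. By the BCH bound, the generator has weight exactly $2t+2$. ∎

## References

[1] E. Ben-Sasson, E. Grigorescu, G. Maatouk, A. Shpilka, and M. Sudan. On sums of locally testable affine invariant properties. *RANDOM*, 2011. ECCC TR11-079.

[2] E. Ben-Sasson, N. Ron-Zewi, and M. Sudan. Sparse affine-invariant linear codes are locally testable. *FOCS*, 2012. ECCC TR12-049.

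[3] A. Berman, Y. Shany, and I. Tamo. Efficient algorithms for constructing minimum-weight codewords in some extended binary BCH codes. arXiv:2305.17764.

[4] A. Cafure and G. Matera. Improved explicit estimates on the number of solutions of equations over a finite field. *Finite Fields Appl.* 12, 2006.

[5] L. Chiantini and C. Ciliberto. Weakly defective varieties. *Trans. Amer. Math. Soc.* 354, 2002.

[6] T. Cochrane and C. Pinner. An improved Mordell type bound for exponential sums. *Proc. Amer. Math. Soc.* 133, 2005.

[7] J. Edmonds. Lehman's switching game and a theorem of Tutte and Nash-Williams. *J. Res. Nat. Bur. Standards* 69B, 1965.

[8] B. Green and T. Tao. Freiman's theorem in finite fields via extremal set theory. *Combin. Probab. Comput.* 18, 2009. arXiv:math/0703668.

[9] E. Grigorescu and T. Kaufman. Explicit low-weight bases for BCH codes. *IEEE Trans. Inform. Theory* 58, 2012.

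[10] E. Grigorescu, T. Kaufman, and M. Sudan. Succinct representation of codes with applications to testing. arXiv:0905.2919, 2009.

[11] J. Heintz. Definability and fast quantifier elimination in algebraically closed fields. *Theoret. Comput. Sci.* 24, 1983.

[12] T. Kasami, S. Lin, and W. W. Peterson. Some results on cyclic codes which are invariant under the affine group and their applications. *Information and Control* 11, 1967.

[13] T. Kaufman and S. Litsyn. Long extended BCH codes are spanned by minimum weight words. *AAECC*, 2006.

[14] T. Kaufman and S. Lovett. New extension of the Weil bound for character sums with applications to coding. *FOCS*, 2011. ECCC TR10-065.

[15] T. Kaufman and M. Sudan. Algebraic property testing: the role of invariance. *STOC*, 2008.

[16] I. Yu. Mogilnykh and F. I. Solov'eva. On explicit minimum weight bases for extended cyclic codes related to Gold functions. *Des. Codes Cryptogr.* 86, 2018.

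[17] K.-O. Stöhr and J. F. Voloch. Weierstrass points and curves over finite fields. *Proc. London Math. Soc.* 52, 1986.

[18] M. Talagrand. Concentration of measure and isoperimetric inequalities in product spaces. *Publ. Math. IHÉS* 81, 1995.
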